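# Meta-ranks in cubic time, by halving squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clause, Dey, Mémoli and Wang stated in 2023 that the meta-rank of a simplex-wise bifiltration with $n$ simplices can be computed in $O(n^3)$ time, and hence that its signed barcode has $O(n^3)$ rectangles. Their journal version gives $O(n^4)$ time instead. We give a short, self-contained proof of the cubic bound. The algorithm repeatedly halves the squares of the grid, and each step is one column reduction of a small matrix. It uses no vineyard updates and tracks no bars. We also give a five-simplex example on which the 2023 algorithm fails.

## 1. The theorem

Fix a field $\mathbb F$ and a degree $p$, and write $[n]=\{1,\dots,n\}$. A *simplex-wise bifiltration* is an increasing family of simplicial complexes $F(a)$, $a\in[n]^2$, that gains at most one simplex along each grid edge. A simplex may have many minimal grades. We assume that $K=F(n,n)$ has at most $n$ simplices, and put $M(a)=H_p(F(a);\mathbb F)$.

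For $s\le t$, the *meta-rank* $\operatorname{mrk}[s,t]$ is the barcode of the one-parameter module
$$M^{s,t}(y)=\operatorname{im}\big(M(s,y)\to M(t,y)\big).$$
View barcodes as formal sums of intervals. The *meta-diagram* is
$$\operatorname{mdgm}[s,t]=\operatorname{mrk}[s,t]-\operatorname{mrk}[s-1,t]-\operatorname{mrk}[s,t+1]+\operatorname{mrk}[s-1,t+1],\tag{1}$$
where terms with an index outside $[n]$ are zero.

The *signed barcode*, or minimal rank decomposition by rectangles [BOO], assigns integer multiplicities $c(R)$ to the grid rectangles $R$ so that
$$\operatorname{rank}\big(M(a)\to M(b)\big)=\sum_{R\ni a,b}c(R)\qquad\text{for all }a\le b.\tag{2}$$
The multiplicities are unique, by downward induction on inclusion.

**Theorem.** *The meta-rank, meta-diagram and signed barcode of $M$ can be computed deterministically in $O(n^3)$ time, counting field operations at unit cost. The signed barcode has $O(n^3)$ rectangles, counted with multiplicity.*

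### Previous results

- The rank invariant, and from it the signed barcode, can be computed in $O(n^4)$ time. This is due to Morozov [Mo, §4.4.2] and to Botnan, Lebovici and Oudot [BLO]. It uses the vineyard algorithm [CEM].
- Morozov and Patel [MP] compute a closely related diagram, also using vineyards. When each simplex has one minimal grade, their time is $O(n^3+Cn)$. The output size $C$ can be cubic, so this bound is quartic in the worst case. The cubic bound on the *size* of the signed barcode is known, and the survey [BBS] credits it to them.
- The theorem above is the main result of Clause, Dey, Mémoli and Wang [CDMW23, §5]. There it is worded as the correctness and running time of a particular vineyard-based algorithm. That algorithm is incorrect (Section 4), so a proof must use a different one. The journal version [CDMW25] states $O(n^4)$ time.

### What is new

We prove the cubic time bound with the same input and output as [CDMW23], over every field. To my knowledge this is the first correct proof, and the best earlier worst-case bound was $O(n^4)$.

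The earlier arguments rest on the case analysis of how a transposition changes a persistence pairing. The arguments in [CDMW23] and [MP] then follow the pairs through a sweep of the grid. Here all of this is replaced by one isomorphism (Lemma 1) and one column reduction (Lemma 2).

The idea is to tile the grid by $k\times k$ squares. The interaction of one square with a *whole diagonal* of squares is described by matrices of size $O(k)$, and one column reduction passes to a subsquare. There are $O((n/k)^3)$ square–diagonal pairs. With $\omega=\log_2 7<3$, the total cost is of order
$$\sum_{k=1,2,4,\dots}(n/k)^3k^{\omega}=O(n^3).$$

### Tools and credit

The *pivot* of a nonzero column is the row of its lowest nonzero entry. We use ordinary column reduction, accelerated by Strassen's $O(k^\omega)$ multiplication of $k\times k$ matrices [St].

**Fact** (see [BH, MS]). *Given a matrix $D$ with independent columns and at most $k$ rows, one can find in $O(k^\omega)$ time an invertible upper triangular $T$ such that the columns of $DT$ have distinct pivots.*

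The appendix recalls its short proof. With schoolbook matrix arithmetic our algorithm takes $O(n^3\log n)$ time, so Strassen's algorithm serves only to remove a logarithm.

Several ingredients are classical. The quotient (3) below is the one in Zassenhaus's butterfly lemma; compare [CB] in persistence. Filtering rows and columns differently is the usual approach to image persistence [CEHM, BS]. Shrinking the data along with the window is in the spirit of Eppstein's offline algorithm for minimum spanning trees [Ep].

## 2. Two bifiltrations of a vector space

Let $N$ be a power of two, let $G=\{0,\dots,N\}^2$, and let $E$ be an ordered set of at most $N$ elements. Let $X(a)$ and $Y(a)$, for $a\in G$, be increasing families of subsets of $E$. Assume that both are empty on the two axes, equal $E$ at $(N,N)$, and gain $O(1)$ elements along each grid edge.

Given injective linear maps $\alpha,\beta$ from $V=\mathbb F^q$ to $\mathbb F^E$, put
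$$A(a)=\{v:\operatorname{supp}\alpha v\subseteq X(a)\},\qquad B(b)=\{v:\operatorname{supp}\beta v\subseteq Y(b)\},$$
$$h(a,b)=\dim\big(A(a)\cap B(b)\big).$$
Both $A$ and $B$ vanish on the axes.

**Proposition.** *In $O(N^3)$ time one can compute, for all $s,t\in[N]$, a multiset $\Pi_{st}$ of at most $q$ points of $[N]^2$ such that, for $0\le y,z\le N$,*
$$h\big((s,y),(t,z)\big)=\#\{(i,j)\in\Pi_{st}: i\le y,\ j\le z\}.$$

We first tabulate membership in all the sets $X(a)$ and $Y(a)$, which takes $O(N^3)$ time.

### What is stored

A *box* $P$ is a rectangle in $G$, possibly degenerate, with corners $P^-\le P^+$. For boxes $P,Q$ and $v\in V$, define the restrictions
$$\pi_Pv=(\alpha v)|_{X(P^+)\setminus X(P^-)},\qquad \rho_Qv=(\beta v)|_{Y(Q^+)\setminus Y(Q^-)}.$$
If the boxes have sides at most $k$, these vectors have $O(k)$ coordinates. The kernel of $\pi_P$ on $A(P^+)$ is $A(P^-)$, and the kernel of $\rho_Q$ on $B(Q^+)$ is $B(Q^-)$.

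A *witness list* for $(P,Q)$ is any list of vectors representing a basis of
$$W(P,Q)=\frac{A(P^+)\cap B(Q^+)}{\big(A(P^-)\cap B(Q^+)\big)+\big(A(P^+)\cap B(Q^-)\big)}.\tag{3}$$
A *table* for $(P,Q)$ consists of the pairs $(\pi_Pv,\rho_Qv)$ as $v$ runs through some witness list. The algorithm stores only nonempty tables, labelled by their boxes and the names of their coordinates. It never stores the witnesses themselves.

A *chain* is a sequence of boxes $Q_1,\dots,Q_r$ such that $Q_1^-$ lies on an axis and $Q_j^+=Q_{j+1}^-$.

**Lemma 1.** *Fix a box $P$ and a chain $Q_1,\dots,Q_r$. Let $S_j$ be a list of vectors in $A(P^+)\cap B(Q_j^+)$, and put*
$$U_j=\pi_P\big(A(P^+)\cap B(Q_j^+)\big).$$
*Then the following are equivalent.*

1. *For every $j$, the list $S_j$ is a witness list for $(P,Q_j)$.*
2. *For every $j$, the map $\pi_P$ takes the concatenation $S_1\cdots S_j$ to a basis of $U_j$.*

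*Proof.* Put $U_0=0$. Then $U_{j-1}=\pi_P(A(P^+)\cap B(Q_j^-))$ for every $j\ge1$. So a vector $v\in A(P^+)\cap B(Q_j^+)$ has $\pi_Pv\in U_{j-1}$ exactly when it differs from an element of $A(P^+)\cap B(Q_j^-)$ by an element of $A(P^-)\cap B(Q_j^+)$. Hence $\pi_P$ induces an isomorphism
$$W(P,Q_j)\cong U_j/U_{j-1}.$$
The equivalence follows by induction on $j$. ∎

In particular, witness lists for different pairs of boxes may be chosen independently. No compatibility between them is needed.

### Shrinking a box

**Lemma 2.** *Let $P'\subseteq P$ be boxes and let $Q_1,\dots,Q_r$ be a chain, where all boxes have sides at most $k$. Given the nonempty tables for the pairs $(P,Q_j)$ in order of $j$, one can compute the nonempty tables for the pairs $(P',Q_j)$ in $O(k^\omega)$ time, independently of $r$. The same holds with the roles of $A$ and $B$ exchanged.*

*Proof.* Let $S_j$ be the underlying witness lists, and let $v_1,\dots,v_d$ be their concatenation. Form the matrix $D$ with columns $\pi_Pv_1,\dots,\pi_Pv_d$. It has $O(k)$ rows. Its columns are independent by Lemma 1, so $d=O(k)$.

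Arrange the rows in three groups:
$$\text{top: }X(P'^-)\setminus X(P^-),\qquad \text{middle: }X(P'^+)\setminus X(P'^-),\qquad \text{bottom: }X(P^+)\setminus X(P'^+).$$
A vector $v\in A(P^+)$ lies in $A(P'^+)$ exactly when the bottom part of $\pi_Pv$ is zero. The middle part of $\pi_Pv$ is $\pi_{P'}v$.

Compute $T$ from the Fact. Replace each $v_\ell$ by $v'_\ell=\sum_{i\le \ell}T_{i\ell}v_i$, which turns $S_j$ into a list $S'_j$. Since $T$ is invertible and upper triangular, $S'_1\cdots S'_j$ still lies in $A(P^+)\cap B(Q_j^+)$ and still projects to a basis of $U_j$. Let $S''_j$ consist of the members of $S'_j$ whose column in $DT$ has its pivot in the middle group.

*The list $S''_j$ is a witness list for $(P',Q_j)$.* Its members have zero bottom part, so they lie in $A(P'^+)\cap B(Q_j^+)$. The space
$$U'_j=\pi_{P'}\big(A(P'^+)\cap B(Q_j^+)\big)$$
consists of the middle parts of those vectors of $U_j$ whose bottom part is zero. Because the pivots are distinct, a combination of columns of $DT$ has zero bottom part exactly when it involves only columns with top or middle pivots. Columns with top pivots have zero middle part, and columns with middle pivots have independent middle parts. So $\pi_{P'}$ takes $S''_1\cdots S''_j$ to a basis of $U'_j$ for every $j$, and Lemma 1 applies.

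*The new tables can be computed from the old ones.* The vectors $\pi_{P'}v'_\ell$ are read off from $DT$. The lists $S_1,\dots,S_{j-1}$ lie in $B(Q_j^-)$, on which $\rho_{Q_j}$ vanishes. So for $v_\ell\in S_j$,
$$\rho_{Q_j}v'_\ell=\sum_{i:\ v_i\in S_j}T_{i\ell}\,\rho_{Q_j}v_i,$$
and the right side involves only stored vectors. To evaluate all these sums at once, pad the stored $\rho$-vectors with zeros to a common length $O(k)$, and multiply the resulting matrix by the block-diagonal part of $T$. The whole computation is one reduction and two products of matrices of size $O(k)$.

The last assertion holds because the definitions are symmetric in $A$ and $B$. ∎

### Proof of the Proposition

For $k=N,N/2,\dots,1$, let $\mathcal L_k$ be the tiling of $G$ by $(N/k)^2$ squares of side $k$. Its diagonals of slope one partition it into $2N/k-1$ chains. As a last level, let $\mathcal L_{1/2}$ consist of the right-hand edges of the unit squares. Its columns partition it into $N$ chains. Every box of $\mathcal L_{k/2}$ lies in a parent box of $\mathcal L_k$.

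We compute tables for all pairs in $\mathcal L_k\times\mathcal L_k$, level by level. For $k=N$ we have $W(G,G)=V$, and the columns of $\alpha$ and $\beta$ form a table. To go from $k$ to $k/2$, make two passes.

1. For each $P'\in\mathcal L_{k/2}$ and each chain of $\mathcal L_k$, use Lemma 2 to shrink the parent of $P'$ to $P'$. This gives tables for $\mathcal L_{k/2}\times\mathcal L_k$.
2. For each $Q'\in\mathcal L_{k/2}$ and each chain of $\mathcal L_{k/2}$, do the same with $A$ and $B$ exchanged. This gives tables for $\mathcal L_{k/2}\times\mathcal L_{k/2}$.

Each pass makes $O((N/k)^3)$ calls, each of cost $O(k^\omega)$. Before a pass, radix sort the nonempty tables by box, chain and position in the chain. This costs $O(N)$ plus time linear in the data already produced. The total time is therefore
$$O\Big(N^3\sum_{k=1,2,4,\dots}k^{\omega-3}\Big)=O\Big(N^3\sum_{e\ge0}(7/8)^e\Big)=O(N^3).$$

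At the last level, let $P$ be the edge from $(s,i-1)$ to $(s,i)$, and let $Q$ be the edge from $(t,j-1)$ to $(t,j)$. Put $(i,j)$ into $\Pi_{st}$ once for each entry of the table for $(P,Q)$. The two summands in the denominator of (3) intersect in $A(P^-)\cap B(Q^-)$, so this multiplicity is
$$\dim W(P,Q)=h(P^+,Q^+)-h(P^-,Q^+)-h(P^+,Q^-)+h(P^-,Q^-).$$
The sum over $i\le y$ and $j\le z$ telescopes to $h((s,y),(t,z))$. Taking $y=z=N$ gives $|\Pi_{st}|\le q$. ∎

## 3. Proof of the Theorem

**Setup.** Write $Z(a)$ for the space of $p$-cycles of $F(a)$. Compute a basis of the $p$-cycles of $K$ by Gaussian elimination. For each basis cycle, adjoin a formal $(p+1)$-cell with that boundary. These cells belong to no $F(a)$, and serve to give every bar an endpoint.

Let $E=\{e_1,\dots,e_m\}$ list first the $q$ cells of dimension $p+1$, real or formal, and then the $p$-simplices. Thus $m\le2n$. Write $E_j=\{e_i\in E:i\le j\}$. Let $V\subseteq\mathbb F^E$ be the span of $E_q$, and define injective maps
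$$\alpha v=v+\partial v,\qquad \beta v=v.$$

Let $N=O(n)$ be the least power of two with $N\ge 2m+n$. Translate the input grid to $J^2$, where $J=\{m+1,\dots,m+n\}$. Extend $F$ to $G$ by moving each coordinate to the nearest element of $J$. Put
$$X(x,y)=\big(F(x,y)\cup E_q\big)\cap E_{\min(x,y)},$$
$$Y(x,y)=\big(F(x,y)\cup E_{y-m-n}\big)\cap E_{\min(x,y)}.$$
These families are increasing, are empty on the axes, equal $E$ at $(N,N)$, and gain at most three elements along each edge. So the Proposition yields all the $\Pi_{st}$ in $O(n^3)$ time.

**The meta-rank.** For $s,t,y,z\in J$, the definitions give
$$A(s,y)=\partial^{-1}Z(s,y),\qquad A(s,q)=\ker\partial,$$
$$B(t,z)=C_{p+1}(F(t,z)),\qquad B(t,N)=V.$$
Rank–nullity for $\partial$ on $A(s,y)\cap B(b)$ shows that, for every $b\in G$,
$$h\big((s,y),b\big)-h\big((s,q),b\big)=\dim\big(Z(s,y)\cap\partial B(b)\big).$$

For $b=(t,N)$ the right side is $\dim Z(s,y)$, because $\partial V$ contains every $p$-cycle. For $b=(t,z)$ it is the dimension of the space of cycles in $Z(s,y)$ that bound in $F(t,z)$. Subtracting, we obtain for $s\le t$ and $y\le z$
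$$\operatorname{rank}\big(M(s,y)\to M(t,z)\big)=\#\{(i,j)\in\Pi_{st}: q<i\le y,\ z<j\}.\tag{4}$$

The left side of (4) is also the rank of $M^{s,t}(y)\to M^{s,t}(z)$. The barcode of a one-parameter module is the unique multiset of intervals for which each such rank counts the intervals containing both $y$ and $z$. Hence $\operatorname{mrk}[s,t]$ consists of the nonempty intervals
$$[i,j)\cap J,\qquad (i,j)\in\Pi_{st},\quad i>q.$$
Translating back to $[n]$, we have computed the whole meta-rank in $O(n^3)$ time.

**The meta-diagram and the rectangles.** Each $\operatorname{mrk}[s,t]$ has at most $q=O(n)$ bars. So (1) lists the whole meta-diagram as $O(n^3)$ signed bars, and one radix sort collects equal terms in $O(n^3)$ time. By telescoping,
$$\operatorname{mrk}[s,t]=\sum_{s'\le s,\ t'\ge t}\operatorname{mdgm}[s',t'].$$
Count, with signs, the bars containing $y$ and $z$ on both sides. The result is (2), with $c([s',t']\times I)$ equal to the coefficient of $I$ in $\operatorname{mdgm}[s',t']$. So we have also computed the signed barcode, and $\sum_R|c(R)|=O(n^3)$. ∎

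**Remark.** Cubic time is optimal for listing the meta-rank. Take $n$ isolated vertices, with the $i$-th appearing at $(i,i)$, and $p=0$. Then $\operatorname{mrk}[s,t]$ has $s$ distinct bars, for a total of $\Theta(n^3)$.

## 4. Why the original algorithm must be replaced

This section is not used in the proof. Given the revised bound in [CDMW25], I claim no priority for noticing a problem.

Algorithm 1 of [CDMW23] stores the bars of each vertical slice in numbered slots. Its Step 3.3 obtains $\operatorname{mrk}[s,t]$ by intersecting, slot by slot, the bars of slices $s,\dots,t$. In the following example no assignment of slots gives the right answer.

Take $n=5$ and $p=0$. Vertices $o,u,v$ appear at $(1,1),(2,3),(3,2)$ respectively. Edges $uv$ and $ou$ appear at $(4,5)$ and $(5,4)$. This bifiltration is simplex-wise, and
$$\begin{aligned}
\operatorname{mrk}[4,4]&=\{[1,5],[2,5],[3,4]\},\\
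\operatorname{mrk}[2,4]&=\{[1,5],[3,5]\},\\
\operatorname{mrk}[4,5]&=\{[1,5],[2,4],[3,3]\}.
\end{aligned}$$

Suppose the rule gets these three barcodes right. Both bars of $\operatorname{mrk}[2,4]$ contain $5$, so they occupy the slots of $[1,5]$ and $[2,5]$ in slice $4$. The first two bars of $\operatorname{mrk}[4,5]$ contain $2$, so they occupy the same two slots. All four bars contain $4$. The rule therefore puts two bars containing $4$ into $\operatorname{mrk}[2,5]$.

But $F(2,4)$ consists of the vertices $o$ and $u$, which are joined in $F(5,4)$. So $\dim M^{2,5}(4)=1$, and the output is wrong.

## Appendix: proof of the Fact

This is the standard recursion [BH, MS]. We arrange that each column of $DT$ vanishes in the pivot rows of all earlier columns. A single column needs no work.

Otherwise, split $D=(D_1\mid D_2)$ into halves and recursively reduce $D_1$ to $R=D_1T_1$. Let $L$ list the pivot rows of $R$ in column order. The square submatrix $R[L]$ on these rows is triangular and invertible. Put $\Lambda=R[L]^{-1}D_2[L]$. Then $D_2-R\Lambda$ has independent columns and vanishes on $L$. Reduce it recursively by $T_2$, and return
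$$T=\begin{pmatrix}T_1&-T_1\Lambda T_2\\0&T_2\end{pmatrix}.$$

A triangular $d\times d$ matrix is inverted in $O(d^\omega)$ time by recursive use of the $2\times2$ block formula. So for $d\le k$ columns, the work outside the two recursive calls is $O(kd^{\omega-1})$. Since $\omega>2$, the total is also $O(kd^{\omega-1})$, which is $O(k^\omega)$. ∎
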